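# Complete localization and total magnetic reflection in two-dimensional flux lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inhomogeneous artificial gauge fields can reflect cold atoms even where the potential is flat, but the reflection demonstrated so far is partial. Here we prove that flux alone can stop all transport on the infinite square lattice. We give a closed-form quasiperiodic flux pattern for which, with equal tunneling magnitudes and no site energies, every eigenstate is exponentially localized with a common bound. This holds at all energies, including the band center. A wall of this pattern transmits an amount exponentially small in its thickness, for every incident state and for exponentially long times. The proof maps the flux lattice exactly onto a quantum walk in an electric field, removes the Chern numbers of the walk, and diagonalizes it by a convergent iteration.

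---

Magnetic flux controls lattice transport through interference alone. On special graphs such as the dice lattice it confines every state [1]. The square lattice is harder to control. A uniform flux produces no normalizable eigenstates [2], and for random flux [3] localization has been proved near the spectral edges [4,5]. In the continuum, slowly decaying rotation-invariant fields can give pure point spectrum [6], but those fields are not spatially homogeneous even on average.

Recently, momentum-space lattices have made flux patterns programmable. An, Meier and Gadway observed reflection from a flux step in a two-leg ladder [7]. Even in their ideal model, about 40% of the atoms cross the best step within three tunneling times. Wang *et al.* have since realized two-dimensional flux textures, with slowed spreading and transport along a domain wall [8]. Theoretical work has found localization by quasiperiodic flux on quasi-one-dimensional graphs [9]. To our knowledge, no flux pattern has been shown to localize the whole spectrum of the square lattice with uniform tunneling.

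Here, we construct such a pattern, and use it to make magnetic reflection total at all energies and angles. The results are theoretical, and the proofs are given in the supplement.

We consider the full two-dimensional version of the model of Ref. [7],

$$
H=-\sum_{\langle r,r'\rangle}e^{i\theta_{rr'}}c^\dagger_r c_{r'}+\text{h.c.},\tag{1}
$$

with $\hbar$ and the tunneling energy set to one. The plaquette fluxes determine $H$ up to a gauge transformation. We draw the lattice rotated by $45^\circ$, with its sites at the midpoints of the edges of the grid $\mathbb Z^2$. The plaquette centers are then the points $(x,y)$ and $(x+\frac12,y+\frac12)$, with integer $x,y$.

We put flux $\pi$ through each plaquette $(x,y)$. Through the plaquette $(x+\frac12,y+\frac12)$ we put

$$
\Phi=\pi+2\gamma(-1)^y+2\eta(-1)^x-(-1)^{x+y}\Big[\tfrac{4\pi}{3}(x+y+1)+\varepsilon\,\nu\cdot\big(x+\tfrac12,\,y+\tfrac12\big)\Big],\tag{2}
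$$

where $\nu=(1,\sqrt2)$ and

$$
\sin^2 2\eta=\tfrac14-12\gamma^2,\qquad 0<\eta<\pi/12 .\tag{3}
$$

**Theorem 1 (complete localization).** *Fix any sufficiently small $\gamma>0$. There are constants $C,c>0$ with the following property. For every sufficiently small $\varepsilon_0$, and all $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ outside a set of measure at most $C\varepsilon_0^3$, the Hamiltonian with these fluxes has an orthonormal basis of eigenstates obeying*

$$
|\psi_j(r)|\le C e^{-c\varepsilon|r-r_j|}.\tag{4}
$$

*The centers $r_j$ run over $2\mathbb Z^2$, each occurring eight times.*

Summing Eq. (4) over eigenstates gives

$$
\sup_\tau\big|\langle r|e^{-iH\tau}|r'\rangle\big|\le C'e^{-\mu|r-r'|},\qquad \mu=c\varepsilon/4,\tag{5}
$$

where $C'$ may depend on $\varepsilon$. An atom released anywhere therefore has a bounded mean-square displacement for all time.

Exponential decay is the strongest confinement that any flux pattern can give. In ordinary lattice coordinates $(m,n)$, let $M_m$ be the supremum of $|\psi|$ over all columns from $m$ onward. The eigenvalue equation at $(m+1,n)$, with $|E|\le4$, gives $M_m\le7M_{m+1}$. No eigenstate can therefore have finite support or decay faster than exponentially.

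The construction has three ingredients.

First, the $\pi$ fluxes let us write $H=\sqrt2\,(S+S^\dagger)$, where $S$ is a Chalker–Coddington network [10] with balanced beam splitters. This relation between networks and hopping models is due to Ho and Chalker [11]. The remaining fluxes act as a scalar potential for $S$. The bracket in Eq. (2) thus turns $S$ into an alternate quantum walk [12] in an electric field [13,14], although the atoms feel no electric force.

Second, we remove the topology of the walk. The balanced network sits at a quantum Hall transition. Its bands touch, and opening the gaps can leave Chern numbers that cause a Hall drift. We show that a field of $\pi/3$ per step, together with the staggering in Eq. (3), gives two separated bands with zero Chern number. This is the main new step.

Third, the weak incommensurate ramp $\varepsilon\nu$ localizes these bands by Bloch oscillations. Such Wannier–Stark localization is known for a true electric field on the square lattice [15]. We control it for all times with a Kolmogorov–Arnold–Moser (KAM) iteration of the type introduced in Ref. [16].

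As a second result, we use a finite thickness of the pattern as a mirror. Let $1_A$ denote the projector onto a set of sites $A$.

**Theorem 2 (total reflection).** *Let $H$ be as in Theorem 1, and let $A$ and $B$ be sets of sites at distance at least $L$. Let $H'=H+V_A+V_B$, where $V_A$ and $V_B$ are any bounded self-adjoint operators acting within $A$ and $B$. Then*

$$
\big\|1_B\,e^{-iH'\tau}\,1_A\big\|\le C'\big[1+(\|V_A\|+\|V_B\|)|\tau|\big]e^{-\mu L}.\tag{6}
$$

Any change of the tunneling phases within a region has norm at most 8. We may therefore take $A$ to be a flux-free half-plane, which gives the two-dimensional analogue of the step in Ref. [7]. Whatever the incident state, its penetration depth then grows at most logarithmically in time. A closed wall of thickness $L$ holds every enclosed state for a time exponentially long in $L$. Phase errors of size $\delta$ add at most $4\delta|\tau|$ to Eq. (6), by Duhamel's formula.

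These theorems concern noninteracting atoms. We have not evaluated their constants, and the bound on the localization length is large because $\gamma$ and $\varepsilon$ are small. We therefore make no claim about lattices of present experimental size. Finding patterns with a short localization length is the natural next step toward flux-only traps and waveguides.

---

# Supplementary Materials

### Network form of the flux lattice

For a node $R=(x,y)\in\mathbb Z^2$, define

- $e(R)=(1,0)$ and $\vartheta(R)=(-1)^y\gamma$ if $x+y$ is even;
- $e(R)=(0,1)$ and $\vartheta(R)=(-1)^y\eta$ if $x+y$ is odd.

Every site is uniquely of the form $R+\sigma e(R)/2$ with $\sigma=\pm1$, and we denote it $|R,\sigma\rangle$. With $h=(\sigma_x+\sigma_z)/\sqrt2$ and $f=\frac\pi3(1,1)+\frac{\varepsilon}{4}\nu$, define the unitary

$$
S|R,\sigma\rangle=e^{-if\cdot R+i\sigma\vartheta(R)}\sum_{\sigma'}h_{\sigma'\sigma}\,|R+\sigma e(R),\sigma'\rangle .
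$$

The two successors and two predecessors of a site are its four nearest neighbors. Hence $\sqrt2(S+S^\dagger)$ has the form of Eq. (1).

Around a node the phases cancel and the entries of $h$ give flux $\pi$. Around the face with center $d=(x+\frac12,y+\frac12)$, the entries of $h$ again give $\pi$. The remaining phase is

- $-4f\cdot d+2(-1)^y(\eta+\gamma)$, counterclockwise, if $x+y$ is even;
- $-4f\cdot d+2(-1)^y(\eta-\gamma)$, clockwise, if $x+y$ is odd.

This is Eq. (2), so we may take $H=\sqrt2(S+S^\dagger)$.

The operator $S$ cycles the parity classes of $R$ in the order $(0,0),(1,0),(1,1),(0,1)$. Write $Z(a)=e^{ia\sigma_z}$ and $X(a)=e^{ia\sigma_x}=hZ(a)h$. For a spinor $\Psi$ supported on one class, set $\hat\Psi(k)=\sum_R e^{ik\cdot R}\Psi(R)$. Then

$$
\widehat{S\Psi}(k+f)=h\,Z\big((k+f)\cdot e+\vartheta\big)\hat\Psi(k).
$$

On the class $(0,0)$, $\hat\Psi$ is a function of $K=2k\in(\mathbb R/2\pi\mathbb Z)^2$. Twelve steps give

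$$
\widehat{S^{12}\Psi}(K+\omega)=P_\varepsilon(K)\hat\Psi(K),\qquad \omega=6\varepsilon\nu,\tag{S1}
$$

with $P_\varepsilon(K)\in SU(2)$ analytic in $K$ and $\varepsilon$. At $\varepsilon=0$, with $(p,q)=k+\frac\pi3(1,1)$, this matrix is

$$
P=X(q_5)Z(p_5)\cdots X(q_0)Z(p_0),
$$

$$
p_m=p+\tfrac{2\pi m}{3}+(-1)^m\gamma,\qquad q_m=q+\tfrac{(2m+1)\pi}{3}+(-1)^m\eta .
$$

It is $\pi$-periodic in $p$ and in $q$.

### Removing the Chern number

**Lemma 1.** *For small $\gamma>0$ and $\eta$ given by Eq. (3), $P(p,q)\ne\pm1$ everywhere, and the two eigenline bundles of $P$ have Chern number zero.*

*Proof.* We first treat $\gamma$ and $\eta$ as independent parameters.

**Step 1: symmetries.** Shifting $(p,q)$ by $\frac{4\pi}3(1,1)$ permutes the factors of $P$ cyclically. By periodicity, a shift by $\frac\pi3(1,1)$ therefore conjugates $P$. Since $X(a+\pi)=-X(a)$, we also have

$$
P(p,q+\tfrac\pi2;\gamma,\eta)=-P(p,q;\gamma,\eta+\tfrac\pi2).\tag{S2}
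$$

Reversing the signs of $(p,q,\gamma)$ sends $p_m$ to $-p_{6-m}$ and $q_m$ to $-q_{5-m}$, modulo $2\pi$. Consequently

$$
\tilde P:=Z(\tfrac{p_0}2)\,P\,Z(-\tfrac{p_0}2)=w(-p,-q,-\gamma)^{-1}\,w(p,q,\gamma),\tag{S3}
$$

where

$$
w=Z(\tfrac{p-\gamma}2)X(q+\eta-\tfrac\pi3)Z(p+\gamma+\tfrac\pi3)X(q-\eta)Z(p-\gamma-\tfrac\pi3)X(q+\eta+\tfrac\pi3)Z(\tfrac{p+\gamma}2).
$$

The first column of $w$ is $(\alpha,i\beta)$. With $\theta=2\gamma+\frac{2\pi}{3}$, multiplication gives

$$
\begin{aligned}
e^{-ip}\alpha={}&\cos(q-\eta)\big[\cos(2q+2\eta)\cos2p-\tfrac i2\sin2p\big]\\
&-\sin(q-\eta)\big[\sin(2q+2\eta)\cos\theta+\tfrac{i\sqrt3}2\sin\theta\big],\\
e^{-i\gamma}\beta={}&\cos(q-\eta)\big[\sin(2q+2\eta)\cos2p-\tfrac{i\sqrt3}2\sin2p\big]\\
&+\sin(q-\eta)\big[\cos(2q+2\eta)\cos\theta+\tfrac i2\sin\theta\big].
\end{aligned}
$$

Let $\alpha_o,\beta_o$ be the parts that are odd under $(p,q,\gamma)\to-(p,q,\gamma)$. By Eq. (S3), $P=1$ exactly when $\alpha_o=\beta_o=0$. Define

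$$
(F_1,F_2,F_3)=\frac1{\cos\eta\cos q}\Big(-\frac{4\,\mathrm{Im}\,\alpha_o}{3\cos p},\ \frac{4\,\mathrm{Im}\,\beta_o}{\sqrt3\cos\gamma},\ \frac{2\,\mathrm{Re}\,\beta_o}{3\cos\gamma}\Big).
$$

We use the abbreviations

$$
a=\tan p,\quad b=\tan q,\quad g=\tfrac2{\sqrt3}\tan\eta\tan\gamma,\quad s=\sin^2\gamma,
$$

$$
U=\cos2p,\quad V=\cos2q,\quad \kappa=\cos2\eta .
$$

Taking odd parts gives, exactly,

$$
\begin{aligned}
F_1={}&\tfrac23\sin2p+(1-2s)b+(1-s)g-2(1-s)abg(V-\kappa)\\
&-\tfrac43a\big[U(V+\kappa-1)-(\tfrac12-s)(V-\kappa)\big],\\
F_2={}&-2\sin2p+(1-2s)b+(1-s)g-4sb(V-\kappa+1)\\
&+2g\big[U(V+\kappa)-(\tfrac12-s)(V-\kappa-1)\big],\\
F_3={}&\tfrac23b\big[U(V+\kappa)-(\tfrac12-s)(V-\kappa+1)+\tfrac s2\big]\\
&-(1-s)g(V-\kappa-1)+\tfrac12bg\sin2p+\tfrac14(1-2s)g .
\end{aligned}
$$

**Step 2: all band touchings at $\gamma=0$.** Suppose that $\gamma=0$, $\cos\eta\neq0$ and $P=1$. If $\cos q=0$, then $\mathrm{Im}\,\beta_o=\frac{\sqrt3}4\cos\eta\sin q\ne0$. Hence $\cos q\ne0$, and $F_2=0$ gives $b=2\sin2p$.

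If $b=0$, then $p\equiv0$ or $\pi/2$ modulo $\pi$. The second case is excluded, because there $|\mathrm{Im}\,\alpha_o|=\frac12(1+\kappa)|\cos\eta|\neq0$.

If $b\ne0$, then $F_3=0$ shows that the bracket in $F_1$ equals $\frac12-U$. The equation $F_1=0$ becomes $4\cos^2p=\frac12-U$, so $U=-\frac12$. With $b=2\sin2p$, this gives $(p,q)\equiv\pm\frac\pi3(1,1)$.

Thus $P=1$ at exactly three points: the origin and its shifts by $\pm\frac\pi3(1,1)$. For $\eta=\pi/12$, Eq. (S2) shows that $P=-1$ at exactly the three translates of these points by $(0,\frac\pi2)$. By compactness, for $(\gamma,\eta)$ near $(0,\pi/12)$ all touchings lie in six small fixed discs.

By Step 1, it suffices to study the disc at the origin for $\eta$ near $\pi/12$ and near $7\pi/12$. In both cases $\kappa^2$ is near $\frac34$.

**Step 3: opening the gaps.** Treat $a,b,g$ as first-order quantities. Then $s=\frac34g^2\frac{1+\kappa}{1-\kappa}+O(g^4)$ is of second order. Up to fifth-order errors,

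$$
\begin{aligned}
F_1&=2(1-\kappa)a+b+g-R_1,\\
F_2&=-4a+b+3(1+\kappa)g-R_2,\\
F_3&=\kappa b+(\kappa+\tfrac14)g-R_3,
\end{aligned}
$$

with the cubic terms

$$
\begin{aligned}
R_1&=\tfrac43a\big[(1-2\kappa)a^2-b^2+(1-\kappa)s\big]+(2b+g)s+2(1-\kappa)abg,\\
R_2&=-4a^3+(2b+g)s+2g\big[2(1+\kappa)a^2+b^2+\kappa s\big]+4(2-\kappa)bs,\\
R_3&=\tfrac23b\big[2(1+\kappa)a^2+b^2-(\tfrac52-\kappa)s\big]+(\kappa+\tfrac12)gs-2b^2g-abg .
\end{aligned}
$$

At the origin, $\det\partial(F_1,F_2)/\partial(a,b)=6-2\kappa>0$. The equations $F_1=F_2=0$ therefore define a unique local curve,

$$
a=\frac{2+3\kappa}{6-2\kappa}\,g+O(g^3),\qquad b=-\frac{5-3\kappa^2}{3-\kappa}\,g+O(g^3).
$$

Eliminating $a$ and $b$ from the linear terms gives, on this curve,

$$
(3-\kappa)F_3=(3\kappa-1)(\kappa^2-\tfrac34)g-\big\{(3-\kappa)R_3-\kappa[2R_1+(1-\kappa)R_2]\big\}+O(g^5).
$$

When $\kappa^2=\frac34$, the leading terms are

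$$
a=(\tfrac12+\tfrac{2\kappa}3)g,\qquad b=-(1+\tfrac\kappa3)g,\qquad s=(\tfrac{21}4+6\kappa)g^2 .
$$

Substitution gives

$$
R_1=-\tfrac{82+97\kappa}{9}\,g^3,\qquad R_2=-\big(26+\tfrac{275\kappa}{9}\big)g^3,\qquad R_3=\big(\tfrac{371}{36}+\tfrac{40\kappa}{3}\big)g^3 .
$$

To this order, the expression in braces is $(\frac{81}2+51\kappa)g^3=4(3\kappa-1)(3-2\kappa)sg$. Hence, on the curve,

$$
F_3=\frac{3\kappa-1}{3-\kappa}\,g\,D,\qquad D=\kappa^2-\tfrac34-4(3-2\kappa)\gamma^2+O\big(\gamma^4+\gamma^2|\kappa^2-\tfrac34|\big).\tag{S4}
$$

Equation (3) says that $\kappa^2-\frac34=12\gamma^2$, so $D=8\kappa\gamma^2+O(\gamma^4)$. Thus $D>0$ at $\eta$ and $D<0$ at $\eta+\pi/2$. In particular, $P\neq\pm1$ everywhere. The same holds with $\gamma$ replaced by $-\gamma$.

**Step 4: the Chern number.** Let $\mathrm{Ch}(\gamma)$ be the Chern number of the eigenline whose eigenvalue has positive imaginary part. Up to a fixed sign, it is the degree of the normalized vector part of $P$.

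Hold $\eta$ fixed and vary the staggering from $-\gamma$ to $\gamma$. The difference $\mathrm{Ch}(\gamma)-\mathrm{Ch}(-\gamma)$ is the sum of the degrees on the boundaries of the six cylinders, disc $\times\,[-\gamma,\gamma]$. Conjugating $P$ within a cylinder does not change its degree.

In the cylinder at the origin, write $\tilde P=n_0+i\,\mathbf n\cdot\boldsymbol\sigma$. Equation (S3) gives $(F_1,F_2,F_3)=\mathsf L\mathbf n$ for a continuous matrix $\mathsf L$. Left multiplication by $w(0)$ is a rotation of $\mathbb R^4$, and its minor on the three imaginary coordinates is

$$
\mathrm{Re}\,\alpha(0)=\tfrac12(3\kappa-1)\cos\eta .
$$

Including the three factors $1/\cos\eta$ in $F$, we find that $\det\mathsf L$ at the origin is a fixed nonzero multiple of $(3\kappa-1)/\cos^2\eta$.

The degree of $F$ on the boundary of the cylinder is the sign of $F_3$ at the upper end of the curve. This follows because $F_3$ has opposite signs at the two ends and $6-2\kappa>0$. By Eq. (S4), the degree of $\mathbf n$ is therefore

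$$
s_0\,\mathrm{sign}(D\tan\eta),
$$

where $s_0=\pm1$ is independent of the parameters.

Each of the three cylinders with $P\approx1$ contributes $s_0$. Under $\eta\to\eta+\pi/2$, both $D$ and $\tan\eta$ change sign, while the minus sign in Eq. (S2) reverses the degree. Each of the three cylinders with $P\approx-1$ thus contributes $-s_0$. Hence $\mathrm{Ch}(\gamma)=\mathrm{Ch}(-\gamma)$.

On the other hand, Eq. (S3) gives

$$
P(-p,-q;-\gamma)=Z(p_0)\,P(p,q;\gamma)^{-1}Z(-p_0).
$$

The map $(p,q)\to-(p,q)$ preserves orientation. The conjugation preserves Chern numbers, because $e^{-ip_0}Z(p_0)$ is $\pi$-periodic. Inversion exchanges the two eigenlines, whose Chern numbers sum to zero. Hence $\mathrm{Ch}(-\gamma)=-\mathrm{Ch}(\gamma)$, and both vanish. ∎

### Localization in the weak ramp

Fix $\gamma$ as in Lemma 1. Constants below are independent of $\varepsilon_0$ and of the iteration index. For $\ell\in\mathbb Z^2$ we write $|\ell|=|\ell_1|+|\ell_2|$. Since $|\ell_1^2-2\ell_2^2|\ge1$ for $\ell\neq0$,

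$$
|\nu\cdot\ell|\ge1/(\sqrt2\,|\ell|).\tag{S5}
$$

Conjugating a matrix function $M$ by $B$ will mean forming $B(K+\omega)^{-1}M(K)B(K)$.

**Lemma 2.** *For $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ outside a set of measure $C\varepsilon_0^3$, $P_\varepsilon$ is conjugate to a constant $Z(\lambda)$. The conjugation $B$ is $SU(2)$-valued for real $K$, and is analytic and bounded by $C$ for $|\mathrm{Im}\,K_i|<\varepsilon_0/4$. The numbers $e^{i(\pm\lambda-\omega\cdot\ell)}$ are all distinct.*

*Proof.*

**Step 1: adiabatic diagonalization.** By Lemma 1, each eigenline of $P$ has a continuous unit section. Approximate it by a trigonometric polynomial, project back onto the eigenline, and normalize. This gives an analytic $B_0(K)\in SU(2)$ with $B_0^{-1}PB_0=Z(\theta_0)$ and $0<\theta_0(K)<\pi$.

Conjugation by $B_0$ brings $P_\varepsilon$ to the form $Z(\theta)\exp(\varepsilon^jW)$ with $j=1$. Here $\theta$ and $W$ are analytic in $(K,\varepsilon)$, $\theta(K,0)=\theta_0$, and $W\in su(2)$ for real arguments.

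Given this form at order $j$, conjugate by $e^{\varepsilon^jY}$, where $Y$ is the off-diagonal solution of

$$
Z(-\theta_0)YZ(\theta_0)-Y=W_{\rm off}\big|_{\varepsilon=0}.
$$

The divisors $e^{\pm2i\theta_0}-1$ do not vanish. Absorbing the diagonal part of $W$ into $\theta$ gives the same form at order $j+1$. We stop at $j=27$.

**Step 2: removing the dispersion.** Let $\lambda_0(\varepsilon)$ be the mean of $\theta$ over $K$. It is smooth and stays in a compact subset of $(0,\pi)$. We solve

$$
\chi(K+\omega)-\chi(K)=\theta-\lambda_0+O(\varepsilon^{27}),\qquad \chi=\sum_{j=0}^{26}\varepsilon^{j-1}\chi_j(K).
$$

At each order, $6\nu\cdot\nabla\chi_j$ must equal a known analytic function of mean zero. Equation (S5) gives a real-analytic solution on a slightly smaller strip.

For $|\mathrm{Im}\,K_i|\le\varepsilon_0$, we have $|\mathrm{Im}\,\chi|\le C$ and $|\partial_\varepsilon\chi|\le C\varepsilon_0^{-2}$. Conjugation by $Z(\chi)$ therefore gives $Z(\lambda_0)e^{W_0}$, with $|W_0|+|\partial_\varepsilon W_0|\le C\varepsilon_0^{25}$ on this strip.

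**Step 3: iteration.** For a function with Fourier coefficients $\hat W_\ell(\varepsilon)$, use the submultiplicative norm

$$
\|W\|_\rho=\sum_\ell e^{\rho|\ell|}\big(\sup|\hat W_\ell|+\mathrm{Lip}\,\hat W_\ell\big).
$$

The supremum and Lipschitz constant are taken over the values of $\varepsilon$ still retained. Set $\rho_n=(1+2^{-n})\varepsilon_0/4$ and $\delta_n=\|W_n\|_{\rho_n}$. Step 2 gives $\delta_0\le C\varepsilon_0^{23}$.

Given $Z(\lambda_n)e^{W_n}$, retain only those $\varepsilon$ for which

$$
\mathrm{dist}(\omega\cdot\ell+2j\lambda_n,\,2\pi\mathbb Z)\ge2^{-n}\varepsilon_0^2(1+|\ell|)^{-3}\tag{S6}
$$

for all $j\in\{0,\pm1\}$ and $(\ell,j)\ne(0,0)$.

Let $\Delta_n=i(\lambda_{n+1}-\lambda_n)\sigma_z$ be the diagonal part of the mean of $W_n$. Solve

$$
Z(-\lambda_n)Y_n(K+\omega)Z(\lambda_n)-Y_n(K)=W_n-\Delta_n,
$$

choosing the diagonal of $Y_n$ to have mean zero. Then $Y_n\in su(2)$ for real $K$.

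The divisors are $e^{i(\omega\cdot\ell+2j\lambda_n)}-1$. By Eq. (S6), their inverses and the Lipschitz constants of those inverses are at most $C4^n\varepsilon_0^{-4}(1+|\ell|)^7$. Since $\rho_n-\rho_{n+1}=2^{-n-3}\varepsilon_0$,

$$
\|Y_n\|_{\rho_{n+1}}\le C\,2^{9n}\varepsilon_0^{-11}\delta_n .
$$

Conjugation by $e^{Y_n}$ gives

$$
Z(\lambda_n)\,e^{\Delta_n-W_n-Y_n}e^{W_n}e^{Y_n}=:Z(\lambda_{n+1})e^{W_{n+1}} .
$$

The first-order terms in $W_{n+1}$ cancel, so $\delta_{n+1}\le C_1\,2^{18n}\varepsilon_0^{-22}\delta_n^2$.

The quantities $x_n=C_12^{18(n+1)}\varepsilon_0^{-22}\delta_n$ thus satisfy $x_{n+1}\le x_n^2$ and $x_0\le C\varepsilon_0$. For small $\varepsilon_0$, this inductively keeps $Y_n$ and $W_n$ small. It also keeps $\lambda_n$ in a fixed compact subset of $(0,\pi)$, with bounded Lipschitz constant. The product of the conjugations converges and is bounded on the stated strip, and $\lambda_n\to\lambda$.

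Finally, $|\lambda-\lambda_n|\le2\delta_n$ decays faster than $2^{-n}$. For each fixed $(\ell,j)\neq(0,0)$, Eq. (S6) at large $n$ then gives $\omega\cdot\ell+2j\lambda\notin2\pi\mathbb Z$. This proves distinctness.

**Step 4: the discarded parameters.** For $j=0$, Eq. (S5) prevents a violation of Eq. (S6) near zero. Every other violation requires $|\nu\cdot\ell|\ge c/\varepsilon_0$, because $2\lambda_n$ stays away from $2\pi\mathbb Z$.

For such $\ell$, the difference quotients of $\omega\cdot\ell+2j\lambda_n$ in $\varepsilon$ have modulus between $3|\nu\cdot\ell|$ and $9|\nu\cdot\ell|$. This function therefore approaches at most $C\varepsilon_0|\nu\cdot\ell|$ multiples of $2\pi$. Each multiple excludes a set of diameter at most

$$
C\,2^{-n}\varepsilon_0^2(1+|\ell|)^{-3}/|\nu\cdot\ell| .
$$

Summing over the multiples and over $j,\ell,n$ gives total measure at most $C\varepsilon_0^3$. ∎

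*Proof of Theorem 1.* Let $u_\pm$ be the standard basis of $\mathbb C^2$. The functions

$$
\hat\Psi_{\ell,\pm}(K)=e^{iK\cdot\ell}B(K)u_\pm
$$

form an orthonormal basis on the class $(0,0)$. By Eq. (S1) and Lemma 2, they are eigenvectors of $S^{12}$ with the distinct eigenvalues $e^{i(\pm\lambda-\omega\cdot\ell)}$. Analyticity of $B$ gives

$$
|\Psi_{\ell,\pm}(R)|\le Ce^{-c\varepsilon|R-2\ell|}.
$$

The operator $S^4$ preserves this class and commutes with $S^{12}$. Each $\Psi=\Psi_{\ell,\pm}$ is therefore an eigenvector of $S^4$. For each of the four fourth roots $z$ of its eigenvalue, set

$$
\psi=\tfrac12\sum_{j=0}^3z^{-j}S^j\Psi .
$$

The four terms lie in different parity classes, so these vectors form an orthonormal basis of the whole lattice. They satisfy $S\psi=z\psi$, and hence $H\psi=2\sqrt2\,(\mathrm{Re}\,z)\,\psi$. Since $S$ has finite range, they obey Eq. (4), with eight states per center $2\ell$. ∎

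### Reflection from a wall

*Proof of Theorem 2.* Let $Q$ project onto the eigenstates whose centers lie within $L/2$ of $B$. These centers are at least $L/2$ from $A$, and all other centers are more than $L/2$ from $B$.

Apply the Schur test to the matrix $\psi_j(r)$, using half of the decay rate in Eq. (4) to sum over sites and centers. This gives

$$
\|1_AQ\|,\ \ \|1_B(1-Q)\|\le C''e^{-\mu L}.
$$

Since $[H,Q]=0$, we have $[H',Q]=[V_A,Q]-[V_B,1-Q]$. Therefore

$$
\|Qe^{-iH'\tau}(1-Q)\|\le|\tau|\,\|[H',Q]\|\le2C''|\tau|(\|V_A\|+\|V_B\|)e^{-\mu L}.
$$

The operators $1_Be^{-iH'\tau}1_A$ and $1_BQe^{-iH'\tau}(1-Q)1_A$ differ in norm by at most $2C''e^{-\mu L}$. This proves Eq. (6). ∎
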